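\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\m}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{no}{Remark}

\title{Entire graphs of constant mean curvature\\ over Hadamard manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Hadamard surface $\m$ with Cheeger constant $h$ carries an entire graph of constant mean curvature $H>0$ in $\m\times\R$ whenever $2H<h$, and also whenever its curvature is at most $-4H^2$. No such graph exists if $2H>h$. In dimension two this answers a question of G\'alvez and Lozano for the whole range of $H$, with no lower curvature bound. In higher dimension we answer it for all $H$ below a constant which depends only on the dimension and the pinching.
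\end{abstract}

\section{Introduction.}

The purpose of this paper is to construct entire vertical graphs of constant mean curvature $H>0$ in $\m^n\times\R$, where $\m^n$ is a Hadamard manifold with no symmetry. These are the solutions, defined on all of $\m^n$, of
\begin{equation}\label{cmc}
\dv (Tu)=nH,\qquad Tu=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}.
\end{equation}

For sectional curvature $-c^2\le K\le-1$ and $0\le H\le (n-1)/n$, G\'alvez and Lozano \cite[Theorem 6]{GL} solved (\ref{cmc}) with zero boundary values on every bounded domain whose boundary has principal curvatures greater than $c$. Alvarez and Sa Earp \cite{AE} extended this to arbitrary smooth boundary values. In \cite[Remark 3]{GL} it is asked whether, for the same manifolds and the same $H$, there is an entire solution. The difficulty is that the barriers of \cite{GL} do not prevent the graphs over an exhaustion from becoming vertical in the limit.

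The entire examples with $H>0$ that we know of have a symmetric base. Over $\mathbb H^2$, besides the invariant ones, there are those of Fern\'andez and Mira \cite{FM} for $H=1/2$ and those of Folha and Rosenberg \cite{FR} for $H<1/2$. In general, integrating (\ref{cmc}) shows that $nH$ cannot exceed the Cheeger constant
$$h(\m)=\inf\{|\partial\Omega|/|\Omega|:\ \Omega\subset\m \text{ a bounded smooth domain}\},$$
see \cite{Sa}. Del Prete, Lee and Manzano \cite{DLM} investigated whether $h(\m)/2$ is the critical mean curvature over a surface, and settled the rotationally symmetric case. We will show that it is the threshold for entire graphs over every Hadamard surface.

In Section \ref{s2} we replace a graph over a surface by the potential of its flux, as in the Calabi-type duality of \cite{Le,DLM}. The limit of a sequence of potentials records the curves over which the graphs become vertical (Lemma \ref{div}). These are the divergence lines of Jenkins--Serrin theory, see \cite{Ma}.

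In Section \ref{s3} we build barriers for the potential rather than for the height. They are Busemann functions of a magnetic action, and we borrow the language of weak KAM theory \cite{FaM}. The main new step is a separation property of these functions (Theorem \ref{sep}). It allows us to remove all divergence lines from a given compact set (Theorem \ref{step}).

Section \ref{s4} contains the existence results. In Theorem \ref{main} we obtain entire graphs over any Hadamard surface with $2H<h(\m)$ or $K\le-4H^2$, which answers the question of \cite{GL} for $n=2$ (Corollary \ref{cor}). The idea of an exhaustion in which each step barely disturbs the previous ones is due to Collin and Rosenberg \cite{CR}. It was carried over to minimal graphs over Hadamard surfaces in \cite{GR} and to $0<H<1/2$ over $\mathbb H^2$ in \cite{FR}. Unlike those works, we use no ideal Scherk graphs.

Finally, Theorem \ref{high} gives entire graphs in every dimension when $H\le H_*(n,c)$, by a different method. For $n\ge3$ we do not obtain the remaining values of $H$.

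\section{The flux potential of a graph.}\label{s2}

In this section and the next, $\m$ is an oriented Hadamard surface, $J$ is the positive rotation by $\pi/2$, $o\in\m$ is a fixed point and $B_R$ is the open disc of radius $R$ about $o$. We put $k=2H>0$ and $h=h(\m)$, and we fix one of the two hypotheses
$$\textrm{(I)}\quad K\le-k^2,\qquad\qquad\textrm{(II)}\quad k<h.$$

Choose a $1$-form $A$ with $dA=k\,d\mathrm{vol}$. Define the action of a curve and the action potential by
$$S(\gamma)=\mathrm{length}(\gamma)-\int_\gamma A,\qquad \Phi(x,y)=\inf\{S(\gamma):\gamma\text{ goes from $x$ to $y$}\}.$$
The unit speed extremals of $S$ are the \emph{$k$-curves}, that is, the solutions of $\nabla_{\gamma'}\gamma'=kJ\gamma'$. A \emph{ray} is a $k$-curve defined on $[0,\infty)$, and a \emph{line} is one defined on $\R$.

A locally Lipschitz function $v$ is \emph{admissible} if $|dv+A|\le1$ almost everywhere. Equivalently, $v(y)-v(x)\le S(\gamma)$ for every curve $\gamma$ from $x$ to $y$. We say that $v$ \emph{calibrates} $\gamma$ if equality holds on all subarcs. Then these subarcs minimize $S$, so $\gamma$ is a $k$-curve. We will often use the following immediate facts.
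\begin{itemize}
\item Admissible functions are locally equi-Lipschitz, and are preserved by finite maxima, finite minima and limits.
\item If $v$ calibrates $\gamma$ and $w$ is admissible, then $v-w$ is nondecreasing along $\gamma$.
\item The admissible functions which calibrate some line meeting a given compact set form a closed set under locally uniform convergence.
\item Replacing $(J,A)$ by $(-J,-A)$ reverses all curves, exchanges the arguments of $\Phi$ and changes $v$ into $-v$. We refer to this as \emph{symmetry}.
\end{itemize}

\begin{lem}\label{strict}
There is an admissible $v_0$ such that $|dv_0+A|\le\lambda_R<1$ on each $B_R$. Under {\rm(II)} one can take $\lambda_R=k/h$ for all $R$.
\end{lem}
\begin{proof}
Under (I), write the metric in polar coordinates as $dr^2+F^2d\vartheta^2$. Since $F/\sinh(kr)$ is nondecreasing in $r$, the form $(k\int_0^rF\,dr)\,d\vartheta$ has norm at most $\tanh(kr/2)$. Its differential is $k\,d\mathrm{vol}$, so it equals $dv_0+A$ for some $v_0$.

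Under (II), let $w$ be the winding number function of a closed curve $\gamma$. Then
$$\frac hk\Big|\int_\gamma A\Big|=h\Big|\int_\m w\Big|\le\int_\m|Dw|\le\mathrm{length}(\gamma).$$
So the action potential $\Phi_h$ associated with the form $(h/k)A$ is finite, and $v_0=(k/h)\,\Phi_h(o,\cdot)$ has the required property.
\end{proof}

Hence $\Phi$ is finite, $\Phi(x,x)=0$, and $\Phi$ satisfies the triangle inequality. The functions $\Phi(p,\cdot)$ and $-\Phi(\cdot,q)$ are admissible.

If $u$ solves (\ref{cmc}) on a disc, then $\langle JTu,\cdot\rangle-A$ is closed. A function $v$ with $dv+A=\langle JTu,\cdot\rangle$ is called a \emph{potential} of $u$. It is Lipschitz and admissible on the closed disc.

\begin{lem}\label{neu}
Given an admissible $w$ and $R,\eps>0$, there is a smooth solution of (\ref{cmc}) on $B_R$ with a potential $v$ such that $|v-w|\le\eps$ on $\partial B_R$.
\end{lem}
\begin{proof}
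Mollifying $(1-t)w+tv_0$ for small $t>0$, we obtain a smooth $w_1$ with $|w_1-w|\le\eps$ and $|dw_1+A|<1$ on $\overline{B_R}$. Define $X$ by $\langle JX,\cdot\rangle=dw_1+A$, so that $\dv X=k$ and $\max|X|<1$. The functional
$$E(u)=\int_{B_R}\sqrt{1+|Du|^2}-\int_{B_R}\langle X,Du\rangle$$
is lower semicontinuous on $BV(B_R)$ and coercive modulo constants. Let $u$ be a minimizer.

The function $u$ minimizes $\int\sqrt{1+|Du|^2}+k\int u$ under compactly supported perturbations, and so it is smooth in $B_R$. We recall the standard argument (see \cite[Chapter 14]{Gi} and \cite{Gi2}). The subgraph of $u$ locally minimizes perimeter plus $k$ times volume in the three-manifold $B_R\times\R$. Its boundary is therefore a smooth embedded surface of mean curvature $H$. This surface has finite area, so the lower density bound forces $u$ to be locally bounded. The vertical component of the normal is a nonnegative Jacobi function, so on each component it is positive or identically zero. The second case is excluded by the local bound on $u$. Thus the surface is a smooth graph.

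The first variation of $E$ now gives $\int\langle Tu-X,\nabla\varphi\rangle=0$ for all $\varphi\in C^\infty(\overline{B_R})$. If $v$ is a potential of $u$, this reads $\int_{\partial B_R}(v-w_1)\,d\varphi=0$ by Stokes' theorem. So $v-w_1$ is constant on $\partial B_R$, and we normalize the constant to be zero.
\end{proof}

\begin{lem}\label{div}
Let $u_i$ solve (\ref{cmc}) on discs exhausting $\m$, with potentials converging locally uniformly to $v$. If $v$ calibrates no line, then a subsequence of $u_i-u_i(o)$ converges to an entire solution.
\end{lem}
\begin{proof}
By elliptic estimates it suffices to bound $|\nabla u_i|$ on compact sets. Suppose that, along a subsequence, $x_i\to x$ and $|\nabla u_i(x_i)|\to\infty$. Normalize $u_i(x_i)=0$.

Graphs are stable. By \cite{RST}, the second fundamental form of a stable two-sided surface of constant mean curvature is bounded, at distance at least $1$ from its boundary, in terms of a bound for the ambient sectional curvature. So our graphs have uniformly bounded second fundamental form over each compact subset of $\m$. A subsequence then converges smoothly, on intrinsic balls about $(x_i,0)$ of any fixed radius, to a complete immersed surface of mean curvature $H$.

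The vertical component of the normal of this surface is a nonnegative Jacobi function which vanishes at $(x,0)$. So it vanishes identically, and the surface is a vertical cylinder over a complete unit speed curve $\gamma$. Each compact arc of $\gamma$ is a $C^1$ limit of curves $\gamma_i$ along which $JTu_i\to\gamma'$, for a suitable orientation of $\gamma$. The increment of the potential along $\gamma_i$ is $\int\langle JTu_i,\gamma_i'\rangle-\int_{\gamma_i}A$, which tends to the action of the arc. Hence $v$ calibrates $\gamma$, a contradiction.
\end{proof}

\section{Separation results.}\label{s3}

We first describe the minimizers of $S$ under each hypothesis. Part (a) of the next lemma is the magnetic Cartan--Hadamard theorem, see Adachi \cite{Ad}; we include the short proof. Angles are measured counterclockwise.

\begin{lem}\label{lI}
Assume {\rm(I)}, and let $p,q\in\m$.
\begin{enumerate}
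\item[(a)] The rays from $p$ are proper, foliate $\m\setminus\{p\}$ and are calibrated by $\Phi(p,\cdot)$.
\end{enumerate}
Let $Z_p(x)$ be the final velocity of the $k$-curve from $p$ to $x$, and $Y_q(x)$ the initial velocity of the $k$-curve from $x$ to $q$. Along a ray $\gamma$, let $\theta$ and $\eta$ be the angles from $\gamma'$ to $Z_p$ and to $Y_q$, respectively.
\begin{enumerate}
\item[(b)] If $\gamma(0)\ne p$ and $\theta(0)\in[0,\pi]$, then $\gamma$ avoids $p$, $\theta$ is nonincreasing, $0\le\theta(t)\le2/(kt)$, and
\begin{equation}\label{turn}
\Phi(p,\gamma(0))+\Phi(\gamma(0),\gamma(t))\le\Phi(p,\gamma(t))+\theta(0)/k .
\end{equation}
\item[(c)] As long as $\gamma$ avoids $q$, the condition $\eta\in[0,\pi]$ (mod $2\pi$) persists once it holds. If $\eta\in[-\pi,-\eps]$ at some time, this condition holds at most $2/(k\eps)$ later.
\end{enumerate}
\end{lem}
\begin{proof}
Along a ray from $p$, Hessian comparison shows that $\varphi=\cosh(kr)$, with $r=\dist(p,\cdot)$, satisfies
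$$\varphi''\ge k^2\cosh(kr)-k^2\sinh(kr)\ge k^2/(2\varphi),\qquad\varphi'(0)=0 .$$
So $\varphi$ increases and $\varphi(t)\ge kt/2$. The normal component $y$ of the variation field of these rays, with respect to the initial angle, solves $y''+(K+k^2)y=0$ with $y(0)=0$ and $y'(0)=1$. So $y,y'>0$ for $t>0$. The rays therefore define a proper local diffeomorphism $(0,\infty)\times\mathbb S^1\to\m\setminus\{p\}$. It is injective near $p$, hence a diffeomorphism.

The unit field $Z=Z_p$ satisfies $\nabla_ZZ=kJZ$ and $\nabla_{JZ}Z=(\dv Z)JZ$, with $\dv Z=y'/y>0$. Thus $\langle Z,\cdot\rangle-A$ is closed and bounded near $p$. Its primitive vanishing at $p$ is admissible and calibrates the rays, so it equals $\Phi(p,\cdot)$. This proves (a).

Writing $\gamma'=\cos\theta\,Z-\sin\theta\,JZ$, and similarly for $Y_q$, we find
$$\theta'=-k(1-\cos\theta)-(\dv Z_p)\sin\theta,\qquad \eta'=-k(1-\cos\eta)-(\dv Y_q)\sin\eta,$$
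where $\dv Y_q<0$ by symmetry. The value $0$ is an equilibrium of both equations.

For $\theta\in(0,\pi]$ we get $\theta'\le-k(1-\cos\theta)$, that is, $(\cot(\theta/2))'\ge k$. The ray cannot reach $p$, since $\theta$ would then tend to $\pi$. Moreover
$$S(\gamma|_{[0,t]})-\Phi(p,\gamma(t))+\Phi(p,\gamma(0))=\int_0^t(1-\cos\theta)\le\theta(0)/k,$$
which proves (b). Part (c) follows in the same way from $\eta'\le-k(1-\cos\eta)$ on $[-\pi,0)$.
\end{proof}

Inequality (\ref{turn}) says that a right turn costs at most its angle divided by $k$, however long the two arcs are. This is what allows us to reach the critical mean curvature.

Under (II) we use instead the closed disc $\overline\m=\m\cup\partial_\infty\m$, and the ordering of minimizers that goes back to Morse \cite{Mo}. Put
$$e(p,q)=\Phi(p,o)+\Phi(o,q)-\Phi(p,q).$$

\begin{lem}\label{lII}
Assume {\rm(II)}.
\begin{enumerate}
\item[(a)] $\m$ is Gromov hyperbolic. Any two points $p,q$ are joined by a minimizer of $S$, and every such minimizer lies at uniformly bounded Hausdorff distance from the geodesic segment $[p,q]$.
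\item[(b)] There is a constant $C$ such that $C^{-1}\rho-C\le e(p,q)\le C\rho+C$, where $\rho=\dist(o,[p,q])$.
\item[(c)] There is a dense set $\mathcal R\subset\partial_\infty\m$ with the following property. For $\xi\in\mathcal R$, any two limits of functions $a_i-\Phi(\cdot,q_i)$ with $a_i\in\R$ and $q_i\to\xi$ differ by a constant.
\end{enumerate}
\end{lem}
\begin{proof}
Consider two geodesics from a point which are at distance at least $4/h$ at time $R$. In either of the two sectors they bound, the length $l(r)$ of the circular arc of radius $r$ is increasing. The definition of $h$, applied to an annular sector, gives
$$h\int_R^{R+t}l\le2l(R+t)+2t\le 2l(R+t)+\frac h2\int_R^{R+t}l .$$
Hence $l(R+t)\ge e^{h(t-1)/4}$ for $t\ge1$. A path joining the two geodesics outside the disc of radius $R+t$ is at least as long as one of the two arcs. So geodesics diverge exponentially, and $\m$ is hyperbolic \cite[III.H.1.26]{BH}.

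By Lemma \ref{strict}, the reduced action $S(\gamma)-\int_\gamma dv_0$ lies between $(1-k/h)$ and $(1+k/h)$ times the length of $\gamma$. So minimizers exist and are uniform quasi-geodesics. The stability of quasi-geodesics \cite[III.H.1.7]{BH} gives (a).

For (b), the three minimizers which define $e(p,q)$ pass at bounded distance from a center $z$ of the triangle $opq$. So $e(p,q)=\Phi(z,o)+\Phi(o,z)+O(1)$, while $\dist(o,z)=\rho+O(1)$.

For (c), fix $x$. Two different minimizing rays from $x$ do not meet again, since minimizers have no corners. If both tend to $\xi$, they form with $\xi$ a Jordan curve in $\overline\m$. Its interior determines an open interval of directions at $x$, and every minimizing ray with such a direction also tends to $\xi$. The intervals obtained for different $\xi$ are disjoint. So, for each $x$, only countably many $\xi$ are the endpoint of two minimizing rays from $x$.

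The set of these exceptional pairs $(x,\xi)$ is a countable union of closed sets. By Fubini's theorem, for almost every $\xi$ the minimizing ray from $x$ to $\xi$ is unique for almost every $x$. Now a limit $g$ as in (c) calibrates a ray from each $x$ to $\xi$, namely a limit of minimizers from $x$ to $q_i$. If $g$ is differentiable at $x$, then $dg+A$ is dual to the initial velocity of this ray. So, for almost every $\xi$, the form $dg$ is determined almost everywhere by $\xi$.
\end{proof}

We take $\mathcal R$ to be the set, of full measure, where both (c) and its symmetric version hold.

We can now define the barriers. A \emph{sink} is a locally uniform limit of functions $a_i-\Phi(\cdot,q_i)$, and a \emph{source} is a locally uniform limit of functions $a_i+\Phi(p_i,\cdot)$, where $a_i\in\R$ and the points leave every compact set. Under (II) we also require the points to converge to a point of $\mathcal R$. A \emph{lower barrier} is the maximum of finitely many sinks, and an \emph{upper barrier} is the minimum of finitely many sources. The names are explained by the following comparison principle.

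\begin{lem}\label{comp}
Let $v$ be admissible on $\overline{B_R}$, let $L$ be a lower barrier and $U$ an upper barrier. If $L-\eps\le v\le U+\eps$ on $\partial B_R$, then the same holds in $B_R$.
\end{lem}
\begin{proof}
Let $p\notin\overline{B_R}$ and $x\in B_R$. Take an almost minimizing curve from $p$ to $x$, and consider its last point on $\partial B_R$. This gives $v(x)-\Phi(p,x)\le\max_{\partial B_R}(v-\Phi(p,\cdot))$. Passing to the limit, the same inequality holds with any source in place of $\Phi(p,\cdot)$. The case of sinks is symmetric.
\end{proof}

\begin{teo}\label{sep}
Let $f=\max(g_1,\dots,g_N)$, where each $g_j$ is a sink or a function $a-\Phi(\cdot,q)$. Let $v$ be admissible and calibrate a ray $\gamma$ with $v(\gamma(0))>f(\gamma(0))$. Then there is a source $m$ such that $m\ge f$ on $\m$ and $m<v$ at some point.

Symmetrically, let $F$ be the minimum of finitely many sources and functions $a+\Phi(p,\cdot)$. If $v$ calibrates a $k$-curve $\gamma:(-\infty,0]\to\m$ with $v(\gamma(0))<F(\gamma(0))$, then there is a sink $\ell$ such that $\ell\le F$ on $\m$ and $\ell>v$ at some point.
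\end{teo}
\begin{proof}
We prove the first statement. Let $c_0=(v-f)(\gamma(0))>0$, so that $v-f\ge c_0$ along $\gamma$. For every $p$ we have $f(p)+\Phi(p,\cdot)\ge f$. So it is enough to find points $p_i\to\infty$ (tending to a point of $\mathcal R$ under (II)) and a bounded sequence $x_i$ such that
\begin{equation}\label{goal}
f(p_i)+\Phi(p_i,x_i)\le v(x_i)-c_0/2 .
\end{equation}
Indeed, a subsequence of $f(p_i)+\Phi(p_i,\cdot)$ then converges to the required source.

\medskip
\emph{Hypothesis {\rm(I)}.} Write one of the $g_j$ as the limit of $a_i-\Phi(\cdot,q_i)$, where $q_i$ is constant or tends to infinity. Let $\eta_i$ be the angle from $\gamma'$ to $Y_{q_i}$.

\emph{Claim: after passing to a subray and a subsequence, for all $T,\eps>0$ and all large $i$, the angle $\eta_i$ has a continuous determination on $[0,T]$ with values in $[-\eps,\pi]$.}

Since $\gamma$ is proper, we may assume that $\gamma([0,T])$ avoids $q_i$ for each $T$ and all large $i$. If the Claim does not already hold, there are $T_0,\eps_0$ such that infinitely many $\eta_i$ take a value in $[-\pi,-\eps_0]$ somewhere on $[0,T_0]$. Keep only those indices, and start $\gamma$ at time $T_0+2/(k\eps_0)$. The Claim then follows from Lemma \ref{lI}(c). Its conclusion is inherited by subrays, so we may assume it for all the $g_j$ at once.

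Fix $\eps\in(0,\pi/2)$ with $2\eps/k\le c_0/2$, and put $T=2/(k\eps)$. Let $\beta$ be the line with $\beta(0)=\gamma(0)$ and $\beta'(0)=-\gamma'(0)$. Let $p=\beta(-\tau)$ for some $\tau>0$. The angle $\theta$ from $\gamma'$ to $Z_p$ satisfies $\theta(0)=\pi$, so $\theta(T)\le\eps$ by Lemma \ref{lI}(b).

Let $g=a_i-\Phi(\cdot,q_i)$, with $i$ as in the Claim. Since $\eta_i(0)\le\theta(0)$, one of the following two cases occurs.
\begin{enumerate}
\item $\eta_i(t)=\theta(t)$ for some $t\in[0,T]$. Then the $k$-curve from $p$ to $q_i$ passes through $\gamma(t)$, so $g(p)=g(\gamma(t))-\Phi(p,\gamma(t))$. Hence
$$g(p)+\Phi(p,\gamma(T))\le g(\gamma(t))+S(\gamma|_{[t,T]}).$$
\item $-\eps\le\eta_i(T)<\theta(T)\le\eps$. Then the broken curve from $p$ through $\gamma(T)$ to $q_i$ turns right by at most $2\eps$. By (\ref{turn}),
$$g(p)+\Phi(p,\gamma(T))\le g(\gamma(T))+2\eps/k .$$
\end{enumerate}
As $g$ is admissible, in both cases the right side is at most $g(\gamma(0))+S(\gamma|_{[0,T]})+c_0/2$. Letting $i\to\infty$ and taking the maximum over $j$, we obtain
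$$f(p)+\Phi(p,\gamma(T))\le f(\gamma(0))+S(\gamma|_{[0,T]})+c_0/2\le v(\gamma(T))-c_0/2 .$$
Since $T$ does not depend on $\tau$, this gives (\ref{goal}) with $p_i=\beta(-i)$ and $x_i=\gamma(T)$.

\medskip
\emph{Hypothesis {\rm(II)}.} The ray $\gamma$ tends to a point $\xi\in\partial_\infty\m$. The functions $v(\gamma(T))-\Phi(\cdot,\gamma(T))$ increase, as $T\to\infty$, to a function $\ell\le v$ which equals $v$ on $\gamma$. We show that $f\le\ell-c_0$ near $\xi$.

If $g_j$ is a sink with ideal point $\xi$, then $\xi\in\mathcal R$. So $g_j-\ell$ is constant, and the constant is at most $-c_0$. For any other $g_j$, defined by points $q_i$, we have
$$g_j(p)+\Phi(p,o)=g_j(o)+\lim_i e(p,q_i).$$
By Lemma \ref{lII}(b) this stays bounded as $p\to\xi$. On the other hand,
$$\ell(p)+\Phi(p,o)=\ell(o)+\lim_{T\to\infty}e(p,\gamma(T))$$
tends to $+\infty$ as $p\to\xi$. So $f\le\ell-c_0$ on the points of $\m$ in a neighborhood of $\xi$.

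Choose $p_i$ in this neighborhood, tending to a point of $\mathcal R\setminus\{\xi\}$. By Lemma \ref{lII}(a), for large $i$ and $T$ a minimizer from $p_i$ to $\gamma(T)$ passes through a point $x$ of a fixed compact set. At this point
$$v(\gamma(T))-\Phi(p_i,\gamma(T))+\Phi(p_i,x)=v(\gamma(T))-\Phi(x,\gamma(T))\le v(x).$$
Letting $T\to\infty$, we find $x_i$ in that compact set with $\ell(p_i)+\Phi(p_i,x_i)\le v(x_i)$. This gives (\ref{goal}).
\end{proof}

Applying the two halves of Theorem \ref{sep} in turn, we can remove the calibrated lines from any compact set.

\begin{teo}\label{step}
Let $L\le U$ be a lower and an upper barrier, let $D\subset\m$ be compact and let $\eps>0$. Then there are a lower barrier $L'$ and an upper barrier $U'$, with
$$L-\eps\le L'\le U'\le U,$$
such that no admissible $v$ with $L'\le v\le U'$ calibrates a line meeting $D$.
\end{teo}
\begin{proof}
Call an admissible function \emph{bad} if it calibrates a line meeting $D$.

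The function $L(p)-\eps+\Phi(p,\cdot)$ is at least $L-\eps$ everywhere, and is smaller than $U$ near $p$. Let $F$ be the minimum of $U$ and finitely many of these functions, chosen so that $F<U$ on $D$. Then $L-\eps\le F\le U$.

We check that $F$ is not bad. Suppose that it calibrates a line $\gamma$ meeting $D$. One of the finitely many functions defining $F$, say $g$, equals $F$ at points $\gamma(t_i)$ with $t_i\to-\infty$. Since $g-F\ge0$ is nonincreasing along $\gamma$, we have $g=F$ on all of $\gamma$. As $F<U$ on $D$, the function $g$ is not one of the sources of $U$. So some $\Phi(p,\cdot)$ calibrates a line. Under (I) this is impossible, because the curves it calibrates are integral curves of $Z_p$, which reach $p$ in finite backward time. Under (II) it is impossible because the reduced action of $\gamma|_{[-t,0]}$ would stay bounded above as $t\to\infty$.

The set $\mathcal W$ of bad functions $w$ with $L-\eps\le w\le F$ is compact. Since $F$ is not bad, each $w\in\mathcal W$ is smaller than $F$ at some point of its calibrated line. The second half of Theorem \ref{sep} provides a sink $\ell\le F$ which exceeds $w$ somewhere, and this is an open condition on $w$. So finitely many sinks $\ell_1,\dots,\ell_s\le F$ suffice for all of $\mathcal W$. Put
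$$L'=\max(L-\eps,\ell_1,\dots,\ell_s).$$
Then $L-\eps\le L'\le F$, and no $\ell_a$ exceeds $L'$ anywhere. So $L'\notin\mathcal W$, that is, $L'$ is not bad.

Likewise, the set of bad functions $v$ with $L'\le v\le U$ is compact, and each of them is larger than $L'$ at some point of its calibrated line. By the first half of Theorem \ref{sep}, there are sources $m_1,\dots,m_r\ge L'$ such that each such $v$ exceeds some $m_a$ somewhere. The barrier $U'=\min(U,m_1,\dots,m_r)$ has the required property.
\end{proof}

\section{Existence of entire graphs in $\m^n\times\R$.}\label{s4}

\begin{teo}\label{main}
Let $\m$ be a Hadamard surface and $H>0$. If $2H<h(\m)$, or if $K\le-4H^2$, then there is an entire vertical graph of constant mean curvature $H$ in $\m\times\R$. If $2H>h(\m)$, there is none.
\end{teo}
\begin{proof}
An entire solution satisfies
\begin{equation}\label{flux}
2H|\Omega|=\int_{\partial\Omega}\langle Tu,\nu\rangle<|\partial\Omega|
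\end{equation}
for every bounded smooth domain $\Omega$ with outer normal $\nu$. This gives the last assertion, which is classical.

For existence, let $L_0$ be any sink. It calibrates a ray, obtained as a limit of minimizers. Theorem \ref{sep} with $f=L_0$ and $v=L_0+1$ gives a source $U_0\ge L_0$. Put $\eps_0=1$.

Given $L_{j-1}\le U_{j-1}$ and $\eps_{j-1}$, Theorem \ref{step} with $D=\overline{B_j}$ provides barriers
$$L_{j-1}-\eps_{j-1}\le L_j\le U_j\le U_{j-1}.$$
By compactness, its conclusion survives a small decrease of $L_j$. So we can choose $0<\eps_j\le\eps_{j-1}/2$ such that
\begin{equation}\label{excl}
\text{no admissible $v$ with $L_j-2\eps_j\le v\le U_j$ calibrates a line meeting $\overline{B_j}$.}
\end{equation}
Observe that $L_j-2\eps_j\le L_i\le U_i\le U_j$ for all $i\ge j$.

By Lemma \ref{neu} there is a solution $u_i$ on $B_i$ with a potential $v_i$ such that $|v_i-L_i|\le1/i$ on $\partial B_i$. By Lemma \ref{comp}, $L_i-1/i\le v_i\le U_i+1/i$ in $B_i$. So a subsequence of $v_i$ converges locally uniformly to an admissible $v$, and $L_j-2\eps_j\le v\le U_j$ for every $j$. By (\ref{excl}), $v$ calibrates no line. Lemma \ref{div} now gives an entire solution.
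\end{proof}

\begin{cor}\label{cor}
Let $\m$ be a Hadamard surface with $K\le-1$. For every $H\in(0,1/2]$ there is an entire vertical graph of constant mean curvature $H$ in $\m\times\R$.
\end{cor}

\begin{no}
The range in Corollary \ref{cor} is optimal, since $h(\mathbb H^2)=1$. In general, Theorem \ref{main} shows that the set of positive mean curvatures of entire graphs is either $(0,h/2)$ or $(0,h/2]$. The plane $\mathbb H^2$ realizes the second possibility.

For the first, take the metric $dr^2+F^2d\vartheta^2$ with $F=re^{r^2}$, whose curvature is $-6-4r^2$. The quotient $F/\int_0^rF$ attains a positive minimum $k_0$ at some radius $r_0$. The field $(k_0\int_0^rF/F)\,\partial_r$ has divergence $k_0$ and norm at most $1$, so $h\ge k_0$. Since $|\partial B_{r_0}|=k_0|B_{r_0}|$, we have $h=k_0$, and (\ref{flux}) rules out $2H=h$.
\end{no}

In higher dimension the flux has no scalar potential. We argue instead by perturbation, after correcting the Green function term by term as in the classical Mittag-Leffler construction.

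\begin{teo}\label{high}
For $n\ge2$ and $c\ge1$ there is $H_*=H_*(n,c)>0$ with the following property. If $\m^n$ is a Hadamard manifold with $-c^2\le K\le-1$ and $0<H\le H_*$, then (\ref{cmc}) has an entire solution with bounded gradient.
\end{teo}
\begin{proof}
All constants depend only on $n$ and $c$, and $\alpha\in(0,1/2]$ is small. Let $G$ be the Green function and $\widetilde G=\min(G,1)$. We use freely the Cheng--Yau gradient estimate and Harnack inequality, and the comparison of $G$ with the Green functions of constant curvature. In particular $\widetilde G\le Ce^{-\alpha\dist}$. We also need three results of Anderson and Schoen \cite{AS} and Ancona \cite{An}.
\begin{enumerate}
\item[(P1)] Fix a smooth cutoff of the angle, equal to $1$ on $[0,\pi/8]$ and to $0$ on $[\pi/4,\pi]$. Given a unit vector at $y$, compose this cutoff with the angle to that vector, as seen from $y$. The harmonic function $P$ with these values at infinity differs from their radial extension by at most $Ce^{-\alpha\dist(\cdot,y)}$ \cite[Section 3]{AS}. Consequently $|\nabla P|\le Ce^{-\alpha\dist(\cdot,y)}$ and $P(y)\ge1/C$.
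\item[(P2)] For a unit speed geodesic $\sigma$, let $\Pi_t$ be the cone of angle $\pi/2$ about $\sigma'(t)$. It consists of the points whose projection onto $\sigma$ has parameter greater than $t$. There is $t_0>1$ with the following property. If two positive harmonic functions on $\Pi_1$ vanish continuously on its ideal boundary, their quotient $Q$ is within a factor $C$ of $Q(\sigma(t_0))$ on $\Pi_{t_0}$. By iteration, the oscillation of $Q$ on $\Pi_t$ is at most $Ce^{-\alpha t}Q(\sigma(t_0))$ for $t\ge t_0$ \cite[Sections 5 and 6]{AS}.
\item[(P3)] If $z$ is at bounded distance from $[x,y]$, then $\widetilde G(x,y)\le C\widetilde G(x,z)\widetilde G(z,y)$ \cite{An}.
\end{enumerate}

Fix $o\in\m^n$. For $\dist(o,y)\ge1$, let $P_y$ be the function of (P1) for the unit vector at $y$ pointing away from $o$, and put
$$h_y=\frac{G(o,y)}{P_y(o)}\,P_y .$$
Put $h_y=0$ for the remaining $y$, and let $N(x,y)=G(x,y)-h_y(x)$. We apply (P2) to $P_y$ and $G(\cdot,y)$, along the geodesic $\sigma$ which starts at $y$ and passes through $o$. Together with Harnack's inequality, it gives $G(o,y)/P_y(o)\le C$. Hence
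\begin{equation}\label{hy}
|\nabla h_y(x)|\le Ce^{-\alpha\dist(x,y)} .
\end{equation}

Fix $x$. For integers $0\le j\le\dist(o,x)$, let $z_j\in[x,o]$ be the point at distance $j$ from $x$, and set
$$w_j(y)=e^{-\alpha\dist(z_j,y)}\,\widetilde G(z_j,y).$$

\emph{Claim: if $\dist(x,y)\ge1$, then $|\nabla_xN(x,y)|\le C\sum_je^{-\alpha j}w_j(y)$.}

Let $z$ be the point of $[o,y]$ nearest to $x$, and let $b=\dist(y,z)$. Since triangles are thin, $z$ is at bounded distance from $[x,y]$ and from some $z_j$. Suppose first that $b\ge t_0+2$. Then $o$ and the unit ball about $x$ lie in $\Pi_{b-2}$. As $h_y/G(\cdot,y)=1$ at $o$, (P2) gives $|N(\cdot,y)|\le Ce^{-\alpha b}G(\cdot,y)$ on that ball. By the gradient estimate and (P3),
$$|\nabla_xN(x,y)|\le Ce^{-\alpha b}G(x,y)\le Ce^{-\alpha j}w_j(y).$$
If $b<t_0+2$, then $y$ is at bounded distance from $z_j$. So $w_j(y)\ge1/C$ and $\dist(x,y)\ge j-C$, and the Claim follows from (\ref{hy}) and the decay of $G$.

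For $r=\dist(x,y)\le1$ we simply have $|\nabla_xN|\le Cr^{1-n}(1+|\log r|)$.

The positive function $\varphi=(\cosh\dist(z_j,\cdot))^{-\alpha}$ satisfies $-\Delta\varphi\ge\alpha(n-1-\alpha)\varphi$. So $\int G(z_j,y)\varphi(y)\,dy\le C$, and therefore $\int w_j\le C$. Moreover, $w_j$ varies by at most a bounded factor on each unit ball.

Let $\|f\|$ be the supremum of the $L^{2n}$ norms of $f$ on unit balls. The estimates above give $\int|\nabla_xN(x,y)|\,|f(y)|\,dy\le C\|f\|$ for every $x$. Since $N(o,y)=0$ for $\dist(o,y)\ge1$, the integral
$$u_f=-\int N(\cdot,y)f(y)\,dy$$
converges. It depends linearly on $f$ and solves $\Delta u_f=f$. With the interior $W^{2,2n}$ estimate in harmonic coordinates, we get
\begin{equation}\label{lin}
\sup|\nabla u_f|+\|\nabla^2u_f\|\le C\|f\| .
\end{equation}

Now $u=u_f$ solves (\ref{cmc}) if and only if $f$ is a fixed point of
$$\Psi(f)=nH\sqrt{1+|\nabla u_f|^2}+\frac{\nabla^2u_f(\nabla u_f,\nabla u_f)}{1+|\nabla u_f|^2}.$$
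By (\ref{lin}), on the ball $\|f\|\le\rho\le1$ the map $\Psi$ is bounded by $C(H+\rho^3)$ and has Lipschitz constant at most $C(H+\rho^2)$. Choose first $\rho$ and then $H_*$ small. For $H\le H_*$, the map $\Psi$ is then a contraction of this ball into itself. Its fixed point gives a solution with bounded gradient, which is smooth by elliptic regularity.
\end{proof}

\begin{no}
For $n\ge3$ and $H_*(n,c)<H\le(n-1)/n$, the question of G\'alvez and Lozano remains open.
\end{no}

\end{document}
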